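\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\NN}{\mathcal N}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\head}[1]{\par\medskip\textbf{#1}\par\nopagebreak}
\begin{document}

\begin{frontmatter}
\title{Massless Propagators near Odd Dimensions up to Five Loops at All Transcendentality Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, near any odd dimension, all orders of the $\epsilon$-expansion of massless propagator integrals are given by multiple polylogarithms at fourth roots of unity. This holds through four loops, and at five loops for every topology except the one obtained by cutting the Petersen graph. For that graph we prove that the underlying motive is not of Tate type. Near even dimensions the same method gives multiple zeta values through four loops. The weight-twelve result of Lee, Smirnov and Smirnov is thereby extended to all weights and all integer dimensions.
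\end{abstract}

\begin{keyword}
multiloop Feynman integrals \sep dimensional regularization \sep multiple zeta values \sep mixed Tate motives
\end{keyword}
\end{frontmatter}

In 2011 Lee, Smirnov and Smirnov \cite{LSS} expanded the four-loop propagator master integrals of Ref.~\cite{BC} around $d=4$. They concluded that, up to weight twelve, a four-loop massless propagator contains nothing but multiple zeta values (MZV). These are the convergent sums
\begin{equation}\label{Li}
\sum_{i_1>\dots>i_k>0}\frac{z_1^{i_1}\cdots z_k^{i_k}}{i_1^{m_1}\cdots i_k^{m_k}}
\end{equation}
with all $z_j=1$. The calculation has since reached weight sixteen \cite{VKKL}, and the five-loop master integrals are known to weight nine \cite{GaC}. Building on Brown's work \cite{Brown09}, Panzer \cite{Panzer} proved that alternating sums, $z_j=\pm1$, suffice at all weights through four loops.

Much less is known near odd $d$, where the parametric integrand contains a square root. Lee and Mingulov \cite{LM} expanded the same four-loop master integrals around $d=3$. They were left with ten coefficients that could not be fitted to alternating sums. Fits to weight ten exist for a subset of the integrals \cite{Bianchi}, and Dirichlet beta values occur in six-loop $\phi^6$ theory \cite{phi6}. We know of no all-order theorem for the four-loop integrals in odd dimensions.

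This paper provides such a theorem and carries it to five loops. We take Euclidean integrals with $L$ loops, unit external momentum and the measure
\begin{equation}
\Gamma(d/2)\,\frac{d^dl}{\pi^{d/2}}\,,\qquad d=d_0-2\epsilon\,,\quad d_0\in\mathbb Z\,.
\end{equation}
The indices $a_e$ may be integers or, as long as the integral is defined, any elements of $\mathbb Z+\Q\epsilon$. Numerators are arbitrary polynomials over $\Q$. Joining the two external legs gives a graph $G$ with $h=L+1$ loops. Let $\ZZ_4$ be the algebra spanned over $\Q(i)$ by $1$ and the sums (\ref{Li}) with $z_j^4=1$. Our results are the following.
\begin{itemize}
\item[(A)] \emph{Let $d_0$ be odd and $L\le5$. If $L=5$, assume that $G$ cannot be contracted to the Petersen graph. Then every coefficient of the $\epsilon$-expansion lies in $\ZZ_4$.}
\item[(B)] \emph{Let $\psi$ be the Symanzik polynomial of the Petersen graph. The part of the cohomology of $\{y^2=\psi\ne0\}$ that is odd in $y$ has non-zero Hodge numbers $h^{p,q}$ with $p-q=4$. It is therefore not mixed Tate over any number field.}
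\item[(C)] \emph{Let $d_0$ be even and $L\le4$. Then every coefficient is a rational linear combination of $1$ and MZV.}
\end{itemize}
The main result is (A). Among the 64 five-loop families of Ref.~\cite{GaC} it omits only the top sector of one family. Statement (C) is a by-product that covers the remaining integer dimensions.

We use the motives of graph hypersurfaces \cite{BEK}, with dimensional regularization described by logarithmic coefficients as proposed in Ref.~\cite{Marcolli}. Rank strata and incidence varieties of graph matrices were used for point counts in Refs.~\cite{Stembridge,BB}. Here they reduce the problem to two simpler ones, concerning light-like momenta in three dimensions and matrices of rank two. No list of master integrals is needed. We first explain this reduction and then treat the cases in order of increasing complexity.

\head{Rules for Tate motives}

We work over $\mathcal O_1=\mathbb Z$ or $\mathcal O_4=\mathbb Z[i,1/2]$ and use motives with rational coefficients \cite{CD}. For a motivic sheaf $F$ on $p:X\to\mathrm{Spec}\,\mathcal O_N$, put $[X,F]=p_!F$ and $[X]=[X,1]$. Nilpotents do not affect these objects. Let $\T_N$ be the category generated by the $\Q(k)$ under shifts, cones and direct summands.

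The cohomology objects of a member of $\T_N$ are mixed Tate motives over $\mathcal O_N$ \cite{DG}. By the theorems of Deligne \cite{Deligne} for $N=4$ and Brown \cite{Brown12} for $N=1$, the periods of such a motive with non-negative weights lie in $\ZZ_N$. Here $\ZZ_1$ is the $\Q$-algebra generated by MZV and $2\pi i$. Its real elements are combinations of $1$ and MZV.

For a function $f$, let $\delta(f)$ be the constant sheaf on $f=0$, and let $\chi(f)$ be the odd part of the cover $y^2=f$. We call $1,\delta,\chi$ \emph{elementary factors}. Over $\mathcal O_4$ we have $\chi(f)\chi(g)=\chi(fg)$, $\chi(-1)=1$ and $[\Gm,\chi]=0$. We shall use five rules.

(R1) If two of the motives of $X$, a closed subset and its complement are in $\T_N$, so is the third. We may therefore stratify and use inclusion--exclusion.

(R2) Let $X'\to X$ be an affine bundle, a projective bundle or a $\Gm$-torsor. Then $[X',F]\in\T_N$ if and only if $[X,F]\in\T_N$. For a torsor, $[X',F]$ is a cone of the first Chern class. This class is nilpotent, so $[X,F]$ is a summand of the cone of a high power of it. The ``if'' part also holds for $\mathrm{PGL}_2$-torsors, which factor through a smooth conic bundle.

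(R3) Let $\phi$ be a map of vector bundles on $X$, with $[X]\in\T_N$. Then $[\ker\phi]\in\T_N$ if and only if $[\ker\phi^T]\in\T_N$. Indeed, $\{(v,\xi):\xi(\phi v)=1\}$ is an affine bundle over the complement of either kernel.

(R4) For a family of quadrics in $\PP^{h-1}$, let $K$ be the cone of the map from the first $h-1$ powers of the hyperplane class, starting with $1$, to the direct image of the family. Where the rank $r$ is odd, $K=0$. Where it is even, $K=\chi(-m)[-2m]$ with $m=h-1-r/2$, and $\chi$ is evaluated on the discriminant of the non-degenerate part. This is the usual cell decomposition of a cone over a quadric, the extra class being the difference of the two rulings.

(R5) Take one equation $\sum\pm z_j=0$ or $\sum\pm z_j=1$, where each $z_j$ carries an elementary factor or is the square of a variable. Its motive is in $\T_4$, since it is a summand of the motive of a split diagonal quadric.

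\head{From motives to $\epsilon$-expansions}

Numerators can be traded for integer shifts of the indices and even shifts of $d$ \cite{Tarasov}, so we consider scalar integrals. Let $H$ be the rank-$h$ lattice of flows on $G$, and let $q_e\in V=H^\vee$ be the momentum of edge $e$. Put
\begin{equation}
A=\sum_e\alpha_e\,q_e\otimes q_e\,,\qquad\psi=\det A\,.
\end{equation}
Give the added edge the index $a_0$ fixed by $\sum a_e=hd/2$. Unless it is scaleless, the integral equals \cite{Panzer}
\begin{equation}\label{par}
\frac{\Gamma(d/2)^h}{\prod_e\Gamma(a_e)}\,J\,,\qquad
J=\int_{\alpha_e>0}\psi^{-d/2}\Big|_{\alpha_0=1}\prod_{e\ne0}\alpha_e^{a_e-1}d\alpha_e\,.
\end{equation}
Let $U=\{\alpha_0=1,\ \psi\prod\alpha_e\ne0\}$. We claim that $J$ has coefficients in $\ZZ_4$ if $d_0$ is odd and $[U,\chi(\psi)]\in\T_4$, and in $\ZZ_1$ if $d_0$ is even and $[U]\in\T_1$.

For even $d_0$ put $X=U$. For odd $d_0$ let $X$ be the cover $y^2=\psi$, and take odd parts throughout. The map $f=(\alpha_e,\psi)$ from $X$ to a torus is finite. With independent regulators, $J=\int_\sigma\omega\prod f_j^{\epsilon_j}$, where $\omega$ is an algebraic top form over $\Q$ and $\sigma$ is the positive orthant.

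Let $\Lambda=\Q[[x_j]]$ be the local system with monodromy $e^{x_j}$ around $f_j=0$, so that $x_j$ stands for $2\pi i\epsilon_j$. Its quotient by all $x_j^{m+1}$ is the product of the $m$-th symmetric powers of the Kummer motives of the $f_j$. This is an iterated extension of the $\Q(k)$ with $k\ge0$. By hypothesis, the homology of $X$ with these coefficients is then mixed Tate over $\mathcal O_N$. The integrals of $\omega\prod\log^{k_j}f_j$ with $k_j\le m$ over its classes are among its periods.

Compactify $X$ with a normal crossing divisor. Since $f$ is finite, the monodromy around each boundary component is $e^\ell$, with $\ell$ a non-zero rational linear form in the $x_j$. The map $\rho$ from $H_*(X,\Lambda)$ to locally finite homology thus becomes an isomorphism when these forms are inverted. In particular its kernel is torsion and integrates to zero. The standard regularization of $\sigma$ \cite{AK} gives a compact cycle $Z$ with
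\begin{equation}
\rho(Z)=\Pi\,\sigma\,,\qquad\int_Z\omega\prod f_j^{\epsilon_j}=\Pi\,J\,,
\end{equation}
where $\Pi$ is a product of some number $k$ of factors $1-e^\ell$.

Locally finite homology has weights $\le0$, and multiplication by $\Pi$ lowers weights by $2k$. By strictness we may change $Z$ by an element of $\ker\rho$ so that it has weight $\le-2k$. The Taylor coefficients of $\Pi J$ therefore lie in $(2\pi i)^k\ZZ_N$. Finally, $\Pi$ is $(2\pi i)^k$ times rational linear forms in the $\epsilon_j$ times a unit of $\Q[2\pi i][[\epsilon_j]]$. The claim follows.

Euler's constant cancels in the prefactor of Eq.~(\ref{par}). What remains expands in zeta values and, for odd $d_0$, in $\log2$ with an overall factor $\pi^{h/2}$. For odd $d_0$ we may assume that $h$ is even. Indeed, if $L=2$ or $4$, add a line between the two external vertices. This multiplies the integral by a one-loop function, which is $\pi^2$ times an invertible Laurent series over $\ZZ_4$. The $\pi^2$ is compensated by $\pi^{h/2}$. The new graph has a double edge and cannot be contracted to the Petersen graph.

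Let $\Sigma_r(G)$ be the locus in the affine space of all $\alpha_e$ where $A$ has rank $r$, and let $\Sigma_r^\circ(G)$ be its part with all $\alpha_e\ne0$. For even $r$, put $S_r=[\Sigma_r,\chi]$ and $S_r^\circ=[\Sigma^\circ_r,\chi]$, with $\chi$ as in (R4). Setting $\alpha_e=0$ contracts the edge $e$, and $\Sigma_h^\circ=\Gm\times U$. So it suffices to prove
\begin{align}
S_h(G)&\in\T_4&&\text{for $h=2,4,6$, $G$ not contractible to Petersen},\label{odd}\\
[\Sigma_h(G)]&\in\T_1&&\text{for $h\le5$}.\label{even}
\end{align}
Bridges drop out of $A$, and edges in series enter only through the sum of their parameters. We may thus take $G$ to be 3-edge-connected. Each edge $e$ is then the only common edge of two cycles $\gamma,\gamma'$, so that $\alpha_e=\pm A(\gamma,\gamma')$. Hence the $q_e\otimes q_e$ are linearly independent.

\head{Reduction to null flows and to rank two}

A \emph{null flow} is a flow on $G$ whose values $p_e$ are symmetric $2\times2$ matrices with $\det p_e=0$, that is, light-like vectors in three dimensions. Null flows form the variety
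\begin{equation}
\NN(G)=\{(v,w,x)\in H^3:\ v_ew_e=x_e^2\ \text{for all }e\}\,.
\end{equation}
We prove below that
\begin{equation}\label{null}
[\NN(G)]\in\T_4\quad\text{for every graph with }h\le6\,.
\end{equation}
Let us first draw the consequences. Apply (R4) to the quadrics $A(x,x)=0$. Their total space is a vector bundle over $\PP(H)$, so
\begin{equation}\label{rel1}
[\{\alpha\},K]\in\T_4\,.
\end{equation}

Next, the variety $\{v_ew_e=0\text{ for all }e\}$ is in $\T_1$, as one sees by fixing the support of the flow $v$. By (R2) and (R3), so is $Y=\{(\alpha,[v]):Av=0\}$. The same rules replace $\{(\alpha,[v],[x]):Av=0,\ A(x,x)=0\}$ by
\[
\{(v,x,w,\lambda):\ v\ne0,\ x\ne0,\ v_ew_e=\lambda x_e^2\}\,.
\]
The part $\lambda=0$ has just been treated. The part $\lambda\ne0$ is $\Gm$ times $\NN(G)\setminus\{x=0\}$. Equation~(\ref{null}) therefore gives
\begin{equation}\label{rel2}
[Y,K]\in\T_4\,.
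\end{equation}

Up to twists and shifts, the object (\ref{rel1}) is built from the $S_r$, and the object (\ref{rel2}) is built from the $S_r\otimes[\PP^{h-r-1}]$ with $r<h$. Also $S_0\in\T_4$. For $h\le3$, Eq.~(\ref{rel1}) gives $S_2\in\T_4$. For $h=4$, Eq.~(\ref{rel2}) gives $S_2$, and then Eq.~(\ref{rel1}) gives $S_4$. For $h=5$, the pull-back from (\ref{rel1}) to (\ref{rel2}) is an isomorphism on $S_4$, so its cone gives $S_2$.

For $h=6$, once $S_2\in\T_4$ is known, Eq.~(\ref{rel2}) gives $S_4$ and Eq.~(\ref{rel1}) gives $S_6$. Now $S_2(G)$ is built from the $S_2^\circ$ of the contractions of $G$, and those with $h\le5$ are settled. Statement (A) thus follows from Eq.~(\ref{null}) together with
\begin{equation}\label{rank2}
S_2^\circ(G)\in\T_4\quad\text{for 3-edge-connected $G\ne{}$Petersen with $h=6$}.
\end{equation}

\head{Null flows with at most four free vertices}

A non-zero null vector has the form $p=c\,\lambda\otimes\lambda$ and a direction $t=[\lambda]\in\PP^1$. Three such vectors with zero sum are collinear. We allow some vertices to be \emph{marked}, which means that all their momenta are required to be collinear. An unmarked vertex of degree at least four is called \emph{free}.

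Stratifying by the support, we may assume that the graph is connected and that all $p_e\ne0$. Since
\begin{equation}\label{deg}
\sum_u(\deg u-2)=2h-2\le10\,,
\end{equation}
the number $n$ of free vertices is at most five. Suppose first that $n\le4$.

Cut the graph at the free vertices. In each resulting \emph{piece} $\eta$, all momenta have a common direction $t_\eta$. Keep the $t_\eta$ as variables. By inclusion--exclusion we may drop the conditions $p_e\ne0$, provided that we also treat the deletion of any set of edges. The flows then form the kernel of a bundle map over a power of $\PP^1$.

By (R3) we pass to the transposed map. Its kernel consists of quadratics $x_u(t)=a_ut^2+b_ut+c_u$, one for each vertex, such that the two ends of any edge of $\eta$ agree at $t_\eta$. Forgetting the non-free vertices is a vector bundle projection. Each piece then defines an equivalence relation on the free vertices, and equivalent vertices must agree at $t_\eta$.

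Let $D=b^2-4ac$ be the discriminant and put $D_{uw}=D(x_u-x_w)$. Let $\mathcal E$ be the category of sheaves on the space of quadratics generated by the twists of $1$, $\delta(D)$, $\chi(D)$ and the sheaf $\delta_0$ at the origin. It is closed under products. A piece that relates just one pair $u,w$ contributes the direct image of the roots of $x_u-x_w$, which is in $\mathcal E$. A piece that relates more than one pair will be called \emph{large}.

It is enough to show that
\begin{equation}
\Bigl[X,\prod_{u<w}F_{uw}(D_{uw})\Bigr]\in\T_4\,,
\end{equation}
where $X$ is defined by the large pieces alone and the $F_{uw}$ are elementary factors. A factor $\delta_0$ merges two vertices and is handled by induction on $n$. For this purpose we allow any number of large pieces when $n\le3$.

A piece with $s$ ends contributes at least $s-2$ to Eq.~(\ref{deg}). So for $n=4$ there is at most one large piece, or there are two and each relates three vertices. After stratifying, we use $\mathrm{PGL}_2$ to put one direction at $\infty$ and a second, different one at $0$. Pieces with equal directions are combined. There are three cases.

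\emph{1. A piece at $\infty$ relates all free vertices.} Then $D_{uw}=(b_u-b_w)^2$, and the factors only test whether $b_u=b_w$. Further large pieces can remain only for $n=3$. One at $0$ makes all $c_u$ equal, and a third direction also makes all $b_u$ equal. Only strata of braid arrangements occur, and they are in $\T_4$.

\emph{2. We have $n=4$, and a piece at $\infty$ has two equivalence classes.} Let $a$ be the difference of the leading coefficients of the two classes. For $a=0$ the argument of case 1 applies, so let $a\ne0$. Within a class the factors again only test whether $b_u=b_w$. Across the classes,
\[
D_{uw}=(b_u-b_w)^2-4a(c_u-c_w)\,.
\]
\begin{itemize}
\item For the classes $\{1,2,3\},\{4\}$ and no other large piece, $D_{14},D_{24},D_{34}$ are free coordinates replacing $c_1,c_2,c_3$.
\item If there is also a piece $\{1,2,4\}$ at $0$, then $D_{14}$ and $D_{24}$ are squares of differences of the $b_u$, and $D_{34}$ is a free coordinate.
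\item If instead $\{1,2,3\}$ is repeated at $0$, set $x_4=0$. Then $D_{u4}=b_u^2-m$, with $m$ a free coordinate. Apply inclusion--exclusion to the conditions $b_u=b_w$. The direct image along $b$ of an elementary factor of $b^2-m$ is built from elementary factors of $m$, because $y^2=b^2-m$ is a split conic.
\item For the classes $\{1,2\},\{3,4\}$, the four $D_{uw}$ across the classes obey only
\begin{equation}\label{cross}
D_{13}-D_{14}-D_{23}+D_{24}=-2(b_1-b_2)(b_3-b_4)\,.
\end{equation}
Where the right side is non-zero, use it as a coordinate in place of $b_3-b_4$. Then apply (R5).
\end{itemize}

\emph{3. There are no large pieces.} Adding isolated vertices if necessary, take $n=4$, and set $x_4=0$. The six $D_{uw}$ are linear coordinates on the Gram matrix $g$ of $x_1,x_2,x_3$.

This matrix has rank $\le1$ exactly when the $x_u$ have a common root. That locus agrees with the variety of case 1, except where $x_u=z_ux$ for a single quadratic $x$. There $D_{uw}=(z_u-z_w)^2D(x)$, which again leads to a braid arrangement. The same is true of the locus of matrices $g$ of rank $\le1$.

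Over the matrices of rank $\ge2$, the triples form an $\mathrm{SO}_3=\mathrm{PGL}_2$ torsor on the cover $y^2=\det g$. It remains to treat $[\{g\},\chi(\det g)\prod F_{uw}]$. By (R4) and the rank $\le1$ case, we may replace it by the family of quadrics $g(\xi,\xi)=z^2$ in $\PP^3$, with the factors $\prod F_{uw}$. Putting $\xi_4=-\xi_1-\xi_2-\xi_3$, the equation reads
\[
\sum_{u<w}\xi_u\xi_wD_{uw}+z^2=0\,.
\]
Pass to the affine cone by (R2), fix the support of $\xi$, and absorb each non-zero $\xi_u\xi_w$ into $D_{uw}$. The result is a product of two motives of type (R5), one in the $\xi_u$ and one in $D_{uw},z$. This completes the case $n\le4$.

\head{Null flows with five free vertices}

After suppressing vertices of degree two, $G$ is 4-regular with five vertices. Imposing $p_e=0$ deletes an edge. Imposing that one Mandelstam invariant at a vertex vanishes splits the vertex into two cubic ones. If two invariants at a vertex vanish, all three do, and the vertex becomes marked. All intersections of these loci have $n\le4$. We may therefore remove or restore any of them. A self-loop just factors off, so assume that there is none.

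Suppose that a double edge carries the total momentum $P$. Its fibre is $\PP^1$ minus two conjugate points if $\det P\ne0$, a line if $P$ is null and non-zero, and the null cone if $P=0$. Its direct image $\mathcal B(P)$ thus belongs to $\mathcal E$, with $\det P$ in place of $D$. Moreover $1,\delta_0,\delta,\mathcal B$ generate $\mathcal E$.

If two double edges meet at a vertex, we may consequently replace $\mathcal B^2$ by these four generators. They represent a contracted, deleted, single or double edge, and each gives $n\le4$.

If there is a triple edge, its total momentum $P$ is null and may be assumed non-zero. We integrate $\mathcal B(P-k)$ over null $k$. For $k$ not collinear with $P$, the direction of $k$ and $\det(P-k)$ are free coordinates on $\mathbb A^1\times\Gm$. For collinear $k$, only the condition $k=P$ matters. The result is built from constant Tate sheaves, so the triple edge can be contracted.

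In the remaining graphs the double edges are disjoint. As five is odd, some vertex $o$ is joined once to each of the others. Then $G'=G-o$ is a connected planar cubic graph on four vertices. We may assume that its momenta $p_e=c_e\lambda_e\otimes\lambda_e$ are non-zero and that adjacent ones have distinct directions.

Let $\sigma_{ue}$ be the incidence matrix of $G'$. At a vertex $u$ with edges $e,f,g$, put $\mu_{ue}=\pm\det(\lambda_f,\lambda_g)\ne0$. With suitable signs,
\begin{equation}\label{gain}
\sum_e\sigma_{ue}\,\mu_{ue}\lambda_e=0\,,\qquad\sum_e\sigma_{ue}\,\mu_{ue}^2/c_e=0\,.
\end{equation}
The first equation is the Schouten identity. The second says that the momentum sent from $u$ to $o$ is null.

Up to rescaling rows and columns, $\mu$ is a point $M$ of the torus $\mathrm{Hom}(H_1(G'),\Gm)=\Gm^3$. On a connected subgraph, the matrix $(\sigma_{ue}\mu_{ue})$ has independent rows unless $M_\gamma=1$ for all cycles $\gamma$ of the subgraph, in which case there is one relation. The ranks of all sets of columns in both systems (\ref{gain}) are therefore constant on the strata defined by the conditions $M_\gamma=\pm1$.

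In the basis of three faces the cycles are $0/1$ vectors, whose minors are at most $2$ in absolute value. So these conditions define unions of split tori, translated by points of order dividing four. Hence the strata are in $\T_4$.

For $M\ne1$, the first system has a two-dimensional kernel, spanned by the two components of $\lambda$. The directions are then determined up to $\mathrm{PGL}_2$. Whether adjacent directions are distinct is decided by complementary minors, and so depends only on the stratum. For $M=1$, the kernel is three-dimensional. The directions modulo $\mathrm{PGL}_2$ then range over $\PP^2$ minus two or four lines in general position. In both cases the $1/c_e$ fill a vector bundle with some subbundles removed. This proves Eq.~(\ref{null}).

\head{Matrices of rank one and two}

Let $G$ be 3-edge-connected, with all $\alpha_e\ne0$. Suppose that its edges are divided into two sides, each containing a cycle. Let their momenta span $V_1$ and $V_2$, put $V_0=V_1\cap V_2$, and set aside the edges with $q_e\in V_0$. In an adapted basis,
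\begin{equation}
A=\begin{pmatrix}A_1&0&b_1\\0&A_2&b_2\\b_1^T&b_2^T&c\end{pmatrix}.
\end{equation}
If $A_1=0$, then $\mathrm{rk}\,A\ge2\,\mathrm{rk}\,b_1+\mathrm{rk}\,A_2$. So if $(A_j,b_j)\ne0$ on both sides, the rank is at least two, with equality in exactly two situations.
\begin{itemize}
\item[(a)] $A_1=A_2=0$, and $A$ vanishes on a hyperplane $l=0$ with $l\in V_0$. Here $\chi$ is trivial.
\item[(b)] $A_1$ and $A_2$ have rank one, and $A$ is uniquely a sum of rank-one elements of $\mathrm{Sym}^2V_1$ and $\mathrm{Sym}^2V_2$. Here $\chi=\chi(A_1)\chi(A_2)$, where $\chi(a\,l\otimes l)$ means $\chi(a)$.
\end{itemize}
If $h\ge3$ and $G$ is not both simple and 3-connected, there is such a division with $\dim V_0\le1$. When $\dim V_0=1$, close each side by an extra edge whose momentum $q_0$ spans $V_0$. The resulting graphs $G_j$ are 3-edge-connected. Independence of their $q_e\otimes q_e$ shows that $(A_j,b_j)\ne0$.

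For simple 3-connected graphs we use zero forcing \cite{AIM}. The kernel of $A$ is the space of harmonic functions on the vertices, for the conductances $1/\alpha_e$, modulo constants. If such a function vanishes at a vertex and at all but one of its neighbours, it vanishes at the last one too. Repeating this step defines the \emph{closure} of a set of vertices. If $A$ has corank $k$, the closure of any $k$ vertices is a proper subset.

Let $B$ be a proper closure of at most four vertices which induces a connected graph with $h_B\ge1$ loops. Let $\beta$ be the number of its boundary vertices, meaning those with neighbours outside $B$. Let $\nu$ be the number of edges leaving $B$, and put $\theta=\sum_{u\notin B}(\deg u-2)$. Then
\begin{equation}
\beta\ge3\,,\qquad2\beta\le\nu\le3\theta\,,\qquad\nu+\theta=2(h-h_B)\,.
\end{equation}
These follow from 3-connectivity, closedness of $B$, the bound $\deg u\ge3$ and Eq.~(\ref{deg}). For $h\le6$ they imply $\beta=3$ and $h-h_B\ge4$. If $h-h_B=4$, the complement of $B$ is a pair of \emph{twins}, that is, two cubic vertices with the same three neighbours. Note also that a vertex of degree $\le2$ inside $B$ is a boundary vertex.

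Let the corank be four, with $h\le6$. By Eq.~(\ref{deg}) there are at most ten vertices, so girth $\ge5$ gives the Petersen graph. Otherwise some closure has $h_B\ge2$, for the following reasons.
\begin{itemize}
\item Start from a 4-cycle. If $h_B=1$, each of the four trees rooted on the cycle contains a boundary vertex, contradicting $\beta=3$.
\item Start from a triangle, take the closure, add an outside neighbour of a boundary vertex $u$, and take the closure again. If still $h_B=1$, the tree containing $u$ has two boundary vertices, because $u$ had at least two outside neighbours. Again $\beta\ge4$.
\end{itemize}
Thus $h=6$ and $G$ has twins. Now start from the twins and two of their neighbours. The closure contains $K_{2,3}$, so $h_B=2$, and its complement is a second pair of twins. Each of the three trees attached to $K_{2,3}$ has just one boundary vertex, so it is a point or an edge. We conclude that \emph{$G$ is the Petersen graph, or consists of two copies of $K_{2,3}$ joined by three edges, some of which may be contracted.}

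This also classifies $\Sigma_1^\circ$ for $h\le5$. Divisions with $\dim V_0\le1$ are excluded, and so is $h=5$. For $h=4$, the bound $h-h_B\ge4$ excludes triangles. There remain the single loop, the theta graph, $K_4$ and $K_{3,3}$. For the theta graph and $K_4$, the parameters of $a\,l\otimes l$ are
\begin{equation}\label{rank1}
\alpha_{jk}=-a\,\xi_j\xi_k\,,\qquad\sum\xi_j=0\,,
\end{equation}
with three or four non-zero $\xi_j$. For $K_{3,3}$ the matrix is a tensor product of two theta solutions. All these loci are in $\T_1$. If one $\alpha_e$ is normalized to $1$, their motives with the factor $\chi(a)$ are in $\T_4$ by (R5).

We can now prove Eq.~(\ref{rank2}). If $\dim V_0=0$, rescaling one side gives a factor $[\Gm,\chi]=0$. Let $\dim V_0=1$. Stratum (a) says that the $\alpha_e$ sum to zero over each series class of each side, so it is in $\T_1$.

In stratum (b), let $\tau_j$ be the coefficient of $q_0\otimes q_0$ in the $j$-th summand. The only constraint is $\tau_1+\tau_2\ne0$ or $\tau_1+\tau_2=0$, according as $G$ has an edge with momentum $\pm q_0$ or not. If some $\tau_j=0$, rescaling that side again gives zero. Otherwise we get two normalized rank-one motives, times the motive of $(\tau_1,\tau_2)$ with the factor $\chi(\tau_1\tau_2)$. This product is in $\T_4$.

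It remains to treat the two joined copies of $K_{2,3}$. Their momenta are $u_j\otimes w_k$, where $u_1+u_2+u_3=0$ and $w_1+w_2=w_0=w_3+w_4$. Thus
\begin{equation}
A=\sum_{k=0}^4B_k\otimes w_k^2\,,\qquad B_k=\sum_{j=1}^3\alpha_{jk}u_j^2\,,
\end{equation}
with $\alpha_{j0}=0$ for a contracted edge. Here $A_1=B_1+B_2$ and $b_1=-B_2\ne0$, and similarly on the other side. A form with non-zero coefficients has rank one exactly when it is $C(z)=\sum u_j^2/z_j$ with $\sum z_j=0$. By Eq.~(\ref{rank1}), $\chi(C(z))=\chi(z_1z_2z_3)$.

In stratum (a) we have $B_1=-B_2=C(z)$, $B_3=-B_4=\lambda C(z)$ and $\sum\alpha_{j0}z_j^2=0$. After rescaling the $\alpha_{j0}$, all conditions are linear with coefficients $\pm1$, so this stratum is in $\T_4$. In stratum (b),
\[
B_1=-\frac{C(z)}{x}\,,\qquad B_2=-\frac{C(z)}{1-x}\,,\qquad B_0=C(z)+C(z')\,,
\]
and $B_3,B_4$ are given in the same way by $z',x'$. The factor is
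\[
\chi(x(1-x))\,\chi(x'(1-x'))\prod_j\chi(z_jz'_j)\,.
\]
By inclusion--exclusion we impose $z_j+z'_j=0$ for some set of $j$. With no such condition, or with one and $z_j$ scaled to $1$, the motive factorizes into motives of type (R5). Two conditions force $z'=-z$, and the last product becomes trivial. This proves Eq.~(\ref{rank2}), and with it statement (A).

\head{The Petersen graph}

Here we work over $\mathbb C$. The quintic del Pezzo surface $\mathcal S$ is a linear section of $\mathrm{Gr}(2,5)$. Its ten lines have the Petersen graph as their dual graph, and their union is cut out on $\mathcal S$ by a quadric $Q$. This union is a canonically embedded graph curve \cite{BE}. We may therefore identify the ambient $\PP^5$ with $\PP(V)$, where $V\subset\wedge^2\mathbb C^5$, and the fifteen nodes with the $q_e$. The matrices $A$ then form the hyperplane $Q=0$ in the span of the squares $p^2$, $p\in\mathcal S$.

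A rank-two element $l\cdot m$ of this span satisfies $l\wedge m=0$. If $l\wedge l\ne0$, this forces $m$ into $\wedge^2$ of the four-dimensional support of $l$. There the Grassmannian is a quadric for which $l$ and $m$ are conjugate. The case $m\wedge m\ne0$ is symmetric, and if $l\wedge l=m\wedge m=0$ the line through $l,m$ lies in $\mathcal S$. In every case $l\cdot m$ is in the secant variety of $\{p^2\}$. That variety is irreducible of dimension at most five and is not contained in $Q=0$. Hence $\dim\PP\Sigma_2\le4$.

The map $\{p,p'\}\mapsto Q(p')p^2-Q(p)p'^2$ is birational from $\mathrm{Sym}^2\mathcal S$ onto a component of $\PP\Sigma_2$, since a general secant line meets $\mathcal S$ only twice. On this component $\chi=\chi(Q(p)Q(p'))$. The cover $y^2=Q$ of $\mathcal S$ is a nodal model of Vinberg's K3 surface \cite{Vinberg}, whose Hilbert square was studied in Ref.~\cite{EPW}. If $\Omega$ is its holomorphic two-form, then $\Omega(p)\wedge\Omega(p')$ descends to an odd holomorphic four-form on the double cover of the component.

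For a variety of dimension at most four, the coefficient of $u^4$ in the Hodge--Deligne polynomial counts holomorphic four-forms on smooth models of the four-dimensional components. This coefficient is therefore positive for $[\PP\Sigma_2,\chi]$.

Equations~(\ref{rel1}) and (\ref{rel2}) hold for the Petersen graph too. Put $\mathbb L=uv$ and take Hodge--Deligne polynomials modulo $\mathbb Z[\mathbb L]$. The two equations give $S_6+\mathbb LS_4+\mathbb L^2S_2\equiv0$ and $S_4+\mathbb L(1+\mathbb L^2)S_2\equiv0$. Therefore
\begin{equation}
S_6\equiv\mathbb L^4S_2=\mathbb L^4(\mathbb L-1)\,[\PP\Sigma_2,\chi]\,,
\end{equation}
which proves (B).

\head{Even dimensions}

We now work over $\mathbb Z$. First we show that $[\Sigma_r]\in\T_1$ for $r\le h-3$ implies the same for all $r$. The variety $\{(\alpha,v,w):A(v,w)=1\}$ is an affine bundle over the complement of $\{v_ew_e=0\text{ for all }e\}$, so it is in $\T_1$. Its fibre over a matrix of rank $r\ge1$ is an affine quadric of dimension $2r-1$ times an affine space. This fibre has two Tate classes, and the exchange $v\leftrightarrow w$ acts by $1$ on the top class and by $(-1)^r$ on the other. The signs can be checked over $\mathbb C$, since the scheme of symmetric matrices of rank $r$ is smooth and connected over $\mathbb Z$.

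Remove the top class, which contributes $[\{A\ne0\}]$, and take the eigenvalue $(-1)^{h-1}$. The result is built from $\Sigma_{h-1},\Sigma_{h-3},\dots$, so $[\Sigma_{h-1}]\in\T_1$. Then $[Y]\in\T_1$ gives $\Sigma_{h-2}$, and the whole affine space gives $\Sigma_h$.

Ranks zero and one were treated above. So Eq.~(\ref{even}) holds for $h\le4$, and only $\Sigma_2^\circ$ for $h=5$ remains. Graphs with a division with $\dim V_0\le1$ are handled as before, with $\chi$ omitted. Let $G$ be simple and 3-connected.

If $G$ has a triangle, its closure has $h-h_B=4$. So $G$ is a triangle joined to $K_{2,3}$ by three edges, some of which may be contracted. In stratum (a), the triangle has parameters $\lambda z_j$, and the remaining condition is $\sum\alpha_{j0}z_j^2=\pm\lambda z_1z_2z_3$. In stratum (b), the star--triangle transformation gives $B_0=C(z)+\sum u_j^2/z'_j$, now with $\sum z'_j\ne0$. After rescaling, both strata are complements of unimodular hyperplane arrangements, and so they are in $\T_1$.

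Suppose that $G$ has no triangle. With at most six vertices it would have too many edges. With seven, its degrees would be $4,3,\dots,3$, but the four neighbours of the first vertex would give degree four to the two remaining vertices. So $G$ is cubic with eight vertices. It is then a closed ladder with four rungs, either the cube ($\kappa=0$) or the M\"obius ladder ($\kappa=1$).

Let $s_1,\dots,s_4$ be the squares of the ladder. Let $\gamma,\gamma'$ be the two rims of the cube, or the two pentagons of the M\"obius ladder through the rung shared by $s_1$ and $s_4$, oriented so that $\gamma'-\gamma=\sum s_j$. The matrices $A$ are characterized by
\begin{equation}
A(s_1,s_3)=A(s_2,s_4)=0\,,\qquad A(\gamma,\gamma')=-\kappa A(s_1,s_4)\,.
\end{equation}
Contractions are already settled, so it suffices to treat the part of $\Sigma_2$ with $A(s_1,s_4)\ne0$. Consider the cycles as vectors in the plane $H/\ker A$.

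If $s_1,s_4$ form a basis of this plane, then $s_2\perp s_4$ and $s_3\perp s_1$ are determined by $\gamma,\gamma'$. We obtain a product of two varieties in $\T_1$. One consists of the non-degenerate symmetric $2\times2$ matrices with non-zero off-diagonal entry, and the other is the quadric $x_1y_1+x_2y_2=\kappa$.

If instead $s_4=as_1$, write $A=b\,l\otimes l+A'$, where $b=A(s_1,s_1)\ne0$ and $l=A(s_1,\cdot)/b$. Here $A'$ is a rank-one form on $H/\langle s_1,s_4\rangle$. With $\xi=l(\gamma)$, the only condition is
\[
A'(\gamma,\gamma')=-b\,\bigl(\xi(\xi+1+a)+\kappa a\bigr)\,.
\]
The bracket is $\xi(\xi+1+a)$ or $(\xi+1)(\xi+a)$. Stratify by the vanishing of its two factors. The fibre consists of the rank-one $3\times3$ matrices with a prescribed off-diagonal entry, and it is in $\T_1$. This proves Eq.~(\ref{even}) and statement (C).

\medskip
Statement (C) agrees with the expansions of Refs.~\cite{LSS,VKKL} and shows that no new constant appears at higher weight. Statement (A) places the ten unresolved coefficients of Ref.~\cite{LM} in $\ZZ_4[1/\pi]$, where the inverse powers of $\pi$ come from the normalization used there. One can also see fourth roots of unity enter the proof. For example, the special case $D_{14}+D_{23}=0$ of Eq.~(\ref{cross}) turns $\chi(D_{14})\chi(D_{23})$ into $\chi(-1)$, which is non-trivial until $i$ is adjoined. This is the character of the Dirichlet beta values found in Ref.~\cite{phi6}.

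Our argument determines the class of constants but does not compute the coefficients. Statement (B) shows that the exception in (A) cannot be removed at the level of motives. It does not prove that any particular Laurent coefficient lies outside $\ZZ_4$. It does single out the cut Petersen graph as the only place, through five loops, where non-polylogarithmic constants can occur near an odd dimension.

\end{document}
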